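# Zero Crossings Count as Samples: The Threshold for Lossless One-Bit and Mixed-ADC Reception

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hard limiter observed in continuous time reports only zero crossings. In 1967 Good suggested, by counting degrees of freedom, that this loses nothing about a Gaussian signal when crossings are more frequent than the samples its spectrum requires. Logan's method confirms this for a single band, but does not reach the same threshold for several bands or several sources. In this paper the counting rule and its converse are established for multiband spectra and antenna arrays. Let $M$ Gaussian sources with Landau rate $D$ and crossing rate $\rho$ be received by $N\ge M$ antennas, of which $K<M$ have high-resolution analog-to-digital converters (ADCs) and the rest have hard limiters. The sources are almost surely determined if $KD+(N-K)\rho>MD$, and are not determined if the inequality is reversed. The proof treats the crossings as high-resolution samples and shows that they are in general position, although the signal itself chooses them. As a consequence, on a flat multiband Gaussian channel with $\rho>D$, the information rate after a hard limiter tends to the unquantized capacity as the sampling rate grows, at every signal-to-noise ratio (SNR).

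## I. Introduction

Time resolution is often cheaper than amplitude resolution, which makes a fast one-bit ADC an attractive receiver. Oversampling is known to raise its information rate, both without noise [1] and with noise [2]–[4]. The limit of this trade is an old question: when does the sign of a Gaussian waveform determine the waveform?

Good [5] compared the mean number of zeros with the number of degrees of freedom per unit time. For a flat spectrum on $\pm[\alpha,\beta]$, the count predicts that clipping is lossless when $\beta/\alpha<(7+\sqrt{33})/4\approx3.186$. Bar-David [6] showed that recovery is impossible in the lowpass case. Logan [7] proved that, apart from explicit exceptions, a signal occupying less than an octave is determined up to a factor by its crossings. His argument needs only a crossing density above $(\beta-\alpha)/\pi$, so it also gives the sufficiency half of Good's prediction for one band. For signals of several variables, whose zero sets are curves or surfaces, algebraic uniqueness results were given in [8].

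To our knowledge, the counting rule has remained unproved beyond one band and one source. Applied to several bands, Logan's argument pays for the gaps between them, whereas the number of degrees of freedom, the Landau rate [9], does not. Density alone cannot close this gap, because a set denser than the Landau rate may alias one band onto another. Results on independent random sampling do not apply either, since the crossings depend on the signal.

Our array model follows the mixed-ADC architecture of Liang and Zhang [10]. They place a few high-resolution converters among many one-bit converters, and describe the placement by a switch vector. Their model is sampled at the symbol rate, and they do not consider waveform recovery. In continuous time, a hard limiter is itself a mixed-resolution device: it gives one bit at most instants and an exact sample at each crossing. The crossings thus form a switch pattern chosen by the signal, and the task is to find what such a pattern is worth.

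First, we show that every stationary pattern of crossings has the largest rank that its density allows. We then deduce that the receiver is lossless above the counting threshold, and prove that it is lossy below it. This covers multiband spectra and mixed-ADC arrays, and shows that Good's constant cannot be raised. Finally, we apply the result to noisy channels. The case of equality in the threshold is not decided.

Two tools come from elsewhere. The rank statement is an infinite-dimensional analogue of the general position theorem for hyperplane sections of algebraic curves [11, Ch. III]. The dimension that we use is the Murray–von Neumann dimension for random Hilbert spaces [12].

Section II describes the model, and Section III establishes the threshold. Section IV treats noisy channels, Section V gives examples, and Section VI concludes. Three supporting proofs are placed in the appendix.

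*Notation:* $|S|$ is Lebesgue measure and $\theta_sX=X(\cdot+s)$. The spectrum of a function is the support of its distributional Fourier transform, in angular frequency. Logarithms are natural, and $C$ denotes a constant that may change between occurrences.

## II. System Model

Let $S\subset\mathbb R$ be a symmetric finite union of compact intervals of positive length. Let $f$ be an even probability density that vanishes outside $S$ and is positive and smooth in its interior. The source $X=(X_1,\dots,X_M)$ has independent, centered, stationary Gaussian components with covariance $\int e^{\mathrm i\omega t}f(\omega)\,d\omega$. Its Landau rate and Rice crossing rate are

$$D=\frac{|S|}{2\pi},\qquad \rho=\frac1\pi\Big(\int\omega^2f(\omega)\,d\omega\Big)^{1/2}.$$

Antenna $n$ receives $y_n(t)=a_n^TX(t)$, for $n=1,\dots,N$, where $N\ge M$. The $a_n$ are unit vectors, and any $M$ of them are linearly independent. When $M=1$ we take $N=1$.

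The receiver observes the waveform $y_n$ at $K$ antennas, where $0\le K<M$, and observes $\operatorname{sgn}y_n(t)$, $t\in\mathbb R$, at the others. Let $\mathcal O$ be the σ-field of these observations. Reception is *lossless* if $X$ is almost surely equal to an $\mathcal O$-measurable function. The classical problem is $M=N=1$, $K=0$.

Let $F\subset\mathbb R^M$ be the orthogonal complement of the $K$ high-resolution vectors, and put $d=\dim F=M-K$. For a one-bit antenna, let $b_n$ be the projection of $a_n$ onto $F$. Any $d$ of the $b_n$ are linearly independent.

A *crossing* is a pair $i=(n_i,t_i)$, where $n_i$ is a one-bit antenna and $y_{n_i}(t_i)=0$. Let $Z$ be the set of crossings. For a vector function $U$, write

$$U[i]=a_{n_i}^TU(t_i).$$

We use the following standard facts [13], [14]. The process $X$ is ergodic. Almost surely, all zeros are simple and no two antennas vanish together. Each antenna has $\rho$ zeros per unit time on average.

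We regard $X$ as an element of the separable Banach space $\mathfrak B$ of continuous functions with spectrum in $S$ and growth $o(|t|)$, with norm $\|X\|=\sup_t|X(t)|/(1+|t|)$. Then $\mathbb E\|X\|<\infty$. Elements of $\mathfrak B$ are entire functions. Differentiation is bounded on $\mathfrak B$, because it acts there as convolution with a Schwartz function.

## III. Crossing Rate and Lossless Reception

The main result is the following.

**Proposition 1.** *Reception is lossless if*

$$KD+(N-K)\rho>MD,\tag{1}$$

*and is not lossless if $KD+(N-K)\rho<MD$.*

If $\rho>D$, the scalar case applied to each one-bit antenna recovers every $y_n$, and hence $X$. Throughout Sections III-A and III-B we may therefore assume that

$$d=1\quad\text{or}\quad\rho\le D.\tag{2}$$

### A. Rank of a Switch Pattern

A *switch pattern* is a set $A=\{i\in Z:(n_i,\theta_{t_i}X)\in\mathcal A\}$, where $\mathcal A$ is a Borel set. Equivalently, $A$ is a measurable subset of $Z$ that shifts with $X$. Its density is

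$$\nu(A)=\mathbb E\,\#\{i\in A:0\le t_i<1\}.$$

Thus $\nu(Z)=(N-K)\rho$, and (1) reads $\nu(Z)>dD$.

For a symmetric finite union $T$ of compact intervals, put $D_T=|T|/2\pi$. Let $H_T$ be the space of functions in $L^2(\mathbb R,F)$ with spectrum in $T$. These functions are entire, tend to zero along the real line, and have their derivatives in $H_T$.

Let $w_i^{-2}$ be the number of crossings within distance one of $t_i$. The $w_i^2$ sum to at most one on each unit interval. By the Sobolev and Bernstein inequalities, the sampling operator

$$\Phi_A:H_T\to\ell^2(A),\qquad \Phi_AU=(w_iU[i])_{i\in A},$$

is therefore bounded. Define

$$\mathcal N_T(A)=\ker\Phi_A,\qquad \mathcal C_T(A)=\ker\Phi_A^*.$$

The first space consists of the signals that the pattern misses. The second consists of the *checks*, that is, the sequences $c$ with $\sum_ic_iw_iU[i]=0$ for all $U\in H_T$. Sequences are extended by zero outside $A$.

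We measure these spaces by their dimension per unit time. Call a random operator or closed subspace of $L^2(\mathbb R,F)\oplus\ell^2(Z)$ *covariant* if it is a measurable function of $X$ and shifts with $X$. Let $\chi_k$ be the projection onto the times in $[k,k+1)$. For a covariant subspace $L$ with orthogonal projection $P_L$, put

$$\dim L=\mathbb E\operatorname{tr}(\chi_0P_L\chi_0).$$

**Lemma 1.** *We have $\dim H_T=dD_T$ and $\dim\ell^2(A)=\nu(A)$. Dimension is additive on orthogonal sums, and $\dim L=0$ implies $L=0$ almost surely. For a bounded covariant operator $B$,*

$$\dim L=\dim(L\cap\ker B)+\dim\overline{BL}.$$

*Proof.* See Appendix-A. ∎

In particular, imposing one linear condition at each point of a pattern $A$ lowers a dimension by at most $\nu(A)$. The *rank* of a pattern is

$$\operatorname{rk}_T(A)=dD_T-\dim\mathcal N_T(A)=\nu(A)-\dim\mathcal C_T(A),\tag{3}$$

where the two expressions agree by Lemma 1. Rank is nondecreasing in both $A$ and $T$.

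The next lemma exploits the dependence of the crossings on the signal. Perturbing $X$ moves the crossings, but leaves the null sets of its law unchanged.

**Lemma 2.** *Let $A$ be a switch pattern and $\eta>0$. There are patterns $A_-\subset A\subset A_+$ with $\nu(A_+\setminus A_-)\le\eta$, and a constant $\varepsilon>0$ with $|X'[i]|\ge\varepsilon$ on $A_-$, that have the following property. For each $T\supset S$, almost surely,*

$$\Big(c_i\,\frac{U'[i]}{X'[i]}\Big)_{i\in A_-}\in\mathcal C_S(A_-)\quad\text{for all }U\in\mathcal N_T(A_+),\ c\in\mathcal C_T(A_-).\tag{4}$$

*Proof.* See Appendix-B. ∎

We can now show that crossings are in general position.

**Proposition 2.** *Under (2), every switch pattern satisfies*

$$\operatorname{rk}_S(A)=\min\{\nu(A),\,dD\}.$$

*Proof.* All spaces in this proof have $T=S$. The support of a space of checks is the set of crossings at which some member is nonzero.

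*Step 1.* Let $A_\pm$ be any pair supplied by Lemma 2. We claim that every $U\in\mathcal N(A_+)$ has $U'[i]=0$ on the support of $\mathcal C(A_-)$.

Put $m_i=U'[i]/X'[i]$ on $A_-$. This sequence tends to zero as $|t_i|\to\infty$. By repeated use of (4), $\mathcal C(A_-)$ is invariant under multiplication by polynomials in $m$.

Suppose that $c_jm_j\ne0$ for some check $c$ and some crossing $j$. Then $m_j$ is an isolated value of $m$, attained finitely often. By polynomial approximation, $\tilde c=c\,\mathbf 1\{m=m_j\}$ is a nonzero check with finite support. This means that

$$\sum_i\tilde c_iw_i\,b_{n_i}e^{\mathrm i\omega t_i}=0\qquad(\omega\in S).$$

The times are distinct and the $b_n$ are nonzero, so this is impossible. The claim follows.

*Step 2.* If $\mathcal C(A)=0$ almost surely, then $\operatorname{rk}(A)=\nu(A)$, and we are done. Otherwise, let $Q$ be the projection onto $\mathcal C(A)$, and let $A_0=\{i:Q_{ii}>0\}$ be its support. Then $\mathcal C(A_0)=\mathcal C(A)$.

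Apply Lemma 2 to $A_0$, and let $B$ be the support of $\mathcal C(A_-)$. The space $\mathcal C(A_-)$ has codimension at most $\eta$ in $\mathcal C(A_0)$, and its projection has zero diagonal outside $B$. Hence

$$\mathbb E\sum_{i\in A_0\setminus B,\ 0\le t_i<1}Q_{ii}\le\eta.$$

Since $Q_{ii}>0$ on $A_0$, it follows that $\nu(A_0\setminus B)\to0$ as $\eta\to0$.

Consider the subspace

$$\mathcal N'=\{U\in\mathcal N(A_0):U'[i]=0\text{ for all }i\in A_0\}.$$

By Step 1, it contains every $U\in\mathcal N(A_0)$ that vanishes on $A_+\setminus A_0$ and whose derivative vanishes on $A_0\setminus B$. Its codimension in $\mathcal N(A_0)$ is thus at most $\eta+\nu(A_0\setminus B)$. Letting $\eta\to0$ gives $\mathcal N'=\mathcal N(A_0)$. In other words, $\mathcal N(A_0)$ is invariant under differentiation.

*Step 3.* Let $I$ be the set of antennas that occur in $A_0$. It is nonempty, and deterministic by ergodicity. For $U\in\mathcal N(A_0)$ and $n\in I$, the entire function $b_n^TU$ has a zero of infinite order, and so vanishes identically. Consequently,

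$$D\min\{\#I,d\}=\operatorname{rk}(A_0)<\nu(A_0)\le\rho\,\#I.$$

Under either alternative in (2), the minimum must equal $d$. Thus $\operatorname{rk}(A)\ge\operatorname{rk}(A_0)=dD$. By (3), the rank never exceeds $\min\{\nu(A),dD\}$, which completes the proof. ∎

### B. Recovery Above the Threshold

Proposition 2 concerns signals of finite energy. A stationary signal can vanish on $Z$ even when $\mathcal N_S(Z)=0$, as $X$ itself does. The next result shows that the slopes of any such signal are forced.

**Proposition 3.** *Assume (1) and (2). Let $Y\in\mathfrak B$ be an $F$-valued measurable function of $X$ that commutes with shifts, and suppose that $Y[i]=0$ for all $i\in Z$. Then there is a deterministic constant $\kappa$ such that, almost surely, $Y'[i]=\kappa X'[i]$ for all $i\in Z$.*

*Proof.* Put $m_i=Y'[i]/X'[i]$. If the conclusion fails, there is a number $v$ such that $Z_1=\{m\le v\}$ and $Z_2=\{m>v\}$ both have positive density. Since $\nu(Z)>dD$,

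$$\min\{\nu(Z_1),dD\}+\min\{\nu(Z_2),dD\}>dD.$$

Apply Lemma 2 to the pattern $Z$, obtaining $Z_-$ and $Z_+=Z$. Put

$$A=Z_-\cap\{|m|\le R\},\qquad A_j=A\cap Z_j,\qquad T=S+[-\delta,\delta].$$

For small $\eta$ and $\delta$ and large $R$, we still have

$$\min\{\nu(A_1),dD\}+\min\{\nu(A_2),dD\}>dD_T.\tag{5}$$

Let $\varphi$ be a real Schwartz function with spectrum in $[-\delta,\delta]$. Then $U=\varphi Y$ belongs to $\mathcal N_T(Z)$, and $U'[i]=\varphi(t_i)Y'[i]$. For $c\in\mathcal C_T(A)$, (4) gives

$$\sum_ic_im_iw_i\,(\varphi V)[i]=0\qquad\text{for all }V\in H_S.$$

The products $\varphi V$ span a dense subspace of $H_T$. Indeed, the Fourier transform of a function orthogonal to all of them vanishes almost everywhere on $\operatorname{int}S+(-\delta,\delta)$. Since $m$ is bounded on $A$, we conclude that $cm\in\mathcal C_T(A)$.

Thus $\mathcal C_T(A)$ is invariant under polynomials in $m$. On $[-R,R]$, the function $\mathbf 1\{\cdot\le v\}$ is a bounded pointwise limit of polynomials, so the space is also invariant under $\mathbf 1\{m\le v\}$. Therefore

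$$\mathcal C_T(A)=\mathcal C_T(A_1)\oplus\mathcal C_T(A_2).$$

By (3), the ranks add:

$$dD_T\ge\operatorname{rk}_T(A)=\operatorname{rk}_T(A_1)+\operatorname{rk}_T(A_2)\ge\operatorname{rk}_S(A_1)+\operatorname{rk}_S(A_2).$$

By Proposition 2, this contradicts (5). ∎

*Proof of sufficiency in Proposition 1.* Let $\bar X=\mathbb E[X\mid\mathcal O]$, taken in $\mathfrak B$. Since $\mathcal O$ is shift invariant, $\bar X(t)=g(\theta_tX)$ almost surely for each $t$, where $g=\mathbb E[X(0)\mid\mathcal O]$. We choose the version of $\bar X$ that equals $g(\theta_tX)$ for almost every $t$. This version commutes with shifts.

The error $G=X-\bar X$ is $F$-valued, because the component of $X$ orthogonal to $F$ is observed. The crossings are also observed, and can be enumerated $\mathcal O$-measurably. Hence, at every crossing,

$$\bar X[i]=0,\qquad \mathbb E\big[G^{(k)}[i]\mid\mathcal O\big]=0\quad(k\ge0),\qquad \bar X'[i]\ne0.\tag{6}$$

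The last statement holds because the sign of $X'[i]$ is observed.

We show by induction that $G^{(k)}[i]=0$ on $Z$ for every $k$. The case $k=0$ follows from (6). If the statement holds for $k$, then Proposition 3 with $Y=G^{(k)}$ gives

$$G^{(k+1)}[i]=\kappa X'[i].$$

Taking conditional expectations yields $0=\kappa\bar X'[i]$. Thus $\kappa=0$, which completes the induction.

By analyticity, $b_n^TG\equiv0$ at every one-bit antenna. These vectors span $F$, so $G=0$ and $X=\bar X$. ∎

### C. Loss Below the Threshold

When $\nu(Z)<dD$, (3) shows that some nonzero signal vanishes at every crossing. Its existence is not enough to rule out a decoder, because adding it to $X$ might lead into a set of probability zero. Appendix-C constructs a perturbation that preserves the observations on an arbitrarily long window and changes probabilities by a bounded factor. This proves the second half of Proposition 1.

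For one flat band, $\rho>D$ is equivalent to $2\beta^2-7\alpha\beta+2\alpha^2<0$. We obtain the following corollary, whose first half also follows from Logan's argument.

**Corollary 1.** *A Gaussian process with flat spectrum on $\pm[\alpha,\beta]$, $0<\alpha<\beta$, is determined by its sign if $\beta/\alpha<(7+\sqrt{33})/4$. It is not determined if $\beta/\alpha>(7+\sqrt{33})/4$.*

For a flat lowpass spectrum, $\rho/D=1/\sqrt3$ is irrational, so equality in the threshold cannot occur.

**Corollary 2.** *For flat lowpass sources, mixed-ADC reception is lossless if and only if*

$$K+\frac{N-K}{\sqrt3}>M.$$

## IV. Extension to Noisy Channels

Let a single antenna receive $y=x+z$, where $x$ and $z$ are independent stationary Gaussian processes with flat spectra on $S$ and power ratio $\mathrm{SNR}$. The receiver stores $q=(\operatorname{sgn}y(l\Delta))_{l\in\mathbb Z}$.

Write $S\cap[0,\infty)=\bigcup_j[\alpha_j,\beta_j]$ with disjoint intervals, and put $W_j=(\beta_j-\alpha_j)/2\pi$. Then $\sum_jW_j=D/2$. Sample the analytic signal of band $j$ at the times $k/W_j$. After normalization, this gives

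$$y_{j,k}=x_{j,k}+z_{j,k},$$

with independent $x_{j,k}\sim\mathcal{CN}(0,\mathrm{SNR})$ and $z_{j,k}\sim\mathcal{CN}(0,1)$. Define the information rate

$$R(\Delta)=\liminf_{L\to\infty}\frac1L\,I\big(\{x_{j,k}:0\le k/W_j<L\};\,q\big).$$

**Proposition 4.** *If the flat spectrum on $S$ has $\rho>D$, then for every SNR,*

$$\lim_{\Delta\to0}R(\Delta)=\frac D2\log(1+\mathrm{SNR}),$$

*which is the capacity of the unquantized channel.*

*Proof.* Data processing gives the upper bound. For the lower bound, Proposition 1 shows that $y_{j,0}$ is a function of the sign of $y$. It can therefore be approximated in mean square, to any accuracy, by a function of finitely many signs.

Shift these finitely many instants by $k/W_j$ and round them to $\Delta\mathbb Z$. As $\Delta\to0$, the probability that rounding changes a sign tends to zero uniformly in $k$. Hence there are functions $\hat y_{j,k}$ of $q$ with

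$$\sup_{j,k}\mathbb E|y_{j,k}-\hat y_{j,k}|^2\to0.$$

The squared correlation coefficient $r_{j,k}$ between $x_{j,k}$ and $\hat y_{j,k}$ thus tends uniformly to $\mathrm{SNR}/(1+\mathrm{SNR})$. The Gaussian bound on the entropy of the linear estimation error gives

$$I(x_{j,k};q)\ge-\log(1-r_{j,k}).$$

This is the generalized mutual information expression of [3], [10]. The inputs are independent, so their joint information is at least the sum of these terms. ∎

On such channels, oversampling removes both the low-SNR factor $2/\pi$ and the high-SNR saturation that one-bit receivers suffer at the symbol rate [10].

## V. Numerical Examples

For a flat spectrum, $\rho/D$ is the root-mean-square frequency divided by the total width of the positive bands. The table evaluates this ratio for a single hard limiter.

| Positive frequencies | $\rho/D$ | Lossless |
|---|---|---|
| $[0,1]$ | 0.577 | no |
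| $[1,4]$ | 0.882 | no |
| $[1,3]$ | 1.041 | yes |
| $[0,1]\cup[2,3]$ | 0.913 | no |
| $[0,1]\cup[3,4]$ | 1.258 | yes |
| $[0,1]\cup[9,10]$ | 3.367 | yes |

The last two signals have no spectral gap around zero, so Logan's criterion does not apply to them. They are nevertheless determined by their signs.

For an array, Corollary 2 says that one high-resolution antenna is worth $\sqrt3$ one-bit antennas. With $M=10$ lowpass sources, the smallest lossless array has $N=18$ when $K=0$, $N=14$ when $K=5$, and $N=11$ when $K=9$.

## VI. Conclusion

For Gaussian multiband signals, each zero crossing is worth one exact sample. The resulting count gives the threshold for lossless reception with hard limiters alone or with a mixture of converters.

Several problems remain. The critical case $KD+(N-K)\rho=MD$ is open. Our decoder is a conditional expectation, and the proof provides neither an efficient algorithm nor a stability estimate. For the same reason, it does not say how fast $R(\Delta)$ approaches capacity.

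## Appendix

### A. Proof of Lemma 1

The reproducing kernel of $H_T$ is $k_T(t-s)$ times the identity of $F$, where

$$k_T(t)=\frac1{2\pi}\int_Te^{\mathrm i\omega t}d\omega.$$

Since $k_T(0)=D_T$, we have $\dim H_T=dD_T$. The formula for $\ell^2(A)$ and additivity are immediate. If $\dim L=0$, stationarity gives $P_L\chi_k=0$ almost surely for all $k$, so $L=0$.

Kernels, closed ranges and polar decompositions of covariant operators are covariant, since they are obtained by strong limits of continuous functional calculus. Let $J$ be the partial isometry in the polar decomposition of $BP_L$. Its initial space is $L\ominus(L\cap\ker B)$, and its final space is $\overline{BL}$. By stationarity,

$$\mathbb E\|J\chi_0\|_{\rm HS}^2=\sum_k\mathbb E\|\chi_kJ\chi_0\|_{\rm HS}^2=\sum_k\mathbb E\|\chi_0J\chi_{-k}\|_{\rm HS}^2=\mathbb E\|\chi_0J\|_{\rm HS}^2.$$

The two ends are the dimensions of the initial and final spaces. ∎

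### B. Proof of Lemma 2

*Choice of the patterns.* The map $\mathcal A\mapsto\nu(A)$ is a finite Borel measure on pairs $(n,X)$. It is carried by the pairs with $a_n^TX(0)=0$ and $a_n^TX'(0)\ne0$.

By regularity, choose a compact set $\mathcal K\subset\mathcal A$ of such pairs and an open set $\mathcal U\supset\mathcal A$, with $\mathcal U\setminus\mathcal K$ of measure at most $\eta$. Let $A_-$ and $A_+$ be the corresponding patterns. By compactness, $|X'[i]|\ge\varepsilon$ on $A_-$, and $X''$ is uniformly bounded within distance one of these crossings.

Fix $V\in H_S$ whose Fourier transform is smooth and supported in the interior of $S$. These functions are dense in $H_S$. For all sufficiently small $s$, uniformly in $i\in A_-$, antenna $n_i$ of the source $X+sV$ has a zero $t_i(s)$ with

$$|t_i(s)-t_i|\le C|s|\,|V[i]|.\tag{7}$$

For each fixed $i$, the implicit function theorem gives

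$$\lim_{s\to0}\frac{t_i(s)-t_i}{s}=-\frac{V[i]}{X'[i]}.\tag{8}$$

Moreover, $\theta_{t_i(s)}(X+sV)$ lies within $C|s|$ of $\theta_{t_i}X$ in $\mathfrak B$. The set $\mathcal K$ has positive distance from the complement of $\mathcal U$. Hence, for small $s$, all the displaced crossings belong to $A_+(X+sV)$.

*Continuity of the null vectors.* Fix $h\in H_T$. Let $U^s$ be the projection of $h$ onto $\mathcal N_T(A_+)$, computed for the source $X+sV$, and put $U=U^0$.

The function $V$ belongs to the Cameron–Martin space of $X$, because $f$ is bounded below on its spectrum. The Cameron–Martin theorem [15] then says that the law of $X+sV$ is equivalent to that of $X$, and converges to it in total variation as $s\to0$.

By Lusin's theorem, the map $X\mapsto U$ is uniformly continuous on compact sets of probability arbitrarily close to one. With nearly the same probability, $X+sV$ lies in such a set when $s$ is small. Therefore $U^s\to U$ in $H_T$ in probability. We pass to a sequence $s\to0$ along which this holds almost surely.

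*Differentiating a check.* Let $c\in\mathcal C_T(A_-)$, computed for the unperturbed source. Since $U^s\in H_T$,

$$\sum_ic_iw_iU^s[i]=0.$$

The function $a_{n_i}^TU^s$ vanishes at $t_i(s)$. By the mean value theorem,

$$U^s[i]=-(t_i(s)-t_i)\,a_{n_i}^T(U^s)'(\xi_i)$$

for some $\xi_i$ between $t_i$ and $t_i(s)$. The derivatives $(U^s)'$ are uniformly bounded and converge uniformly to $U'$.

Divide the sum by $s$. By (7), its terms are bounded by $C|c_i|w_i|V[i]|$, which is summable by the Cauchy–Schwarz inequality. Dominated convergence and (8) give

$$\sum_ic_iw_iV[i]\frac{U'[i]}{X'[i]}=0.$$

The exceptional null set does not depend on $c$. Let $h$ and $V$ run over countable dense sets. The sum is continuous in $U\in H_T$ and in $V\in H_S$, so (4) follows. ∎

### C. Proof of Necessity in Proposition 1

Assume that $\nu(Z)<dD$.

*The perturbation.* Choose a symmetric finite union $T$ of compact intervals and $\delta>0$ such that

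$$T+[-\delta,\delta]\subset\operatorname{int}S,\qquad dD_T>\nu(Z).$$

Let $P$ be the projection onto $\mathcal N_T(Z)$. By (3), this space has positive dimension. By stationarity, its dimension is $\sum_u\mathbb E\|P(uk_T)\|_2^2$, where $u$ runs over an orthonormal basis of $F$. Hence there are a unit vector $u\in F$ and constants $b,p>0$ such that the event

$$\Lambda=\{\|P(uk_T)\|_2^2\ge b\}$$

has probability at least $p$.

Let $Z_L$ be the set of crossings in $[-L,L]$, and let $P_L$ be the projection onto the functions of $H_T$ that vanish on $Z_L$. Fix a real Schwartz function $\varphi$ with spectrum in $[-\delta,\delta]$ and $\varphi(0)=1$. Put

$$U_L=\varphi\,P_L(uk_T).$$

This function depends only on $Z_L$ and vanishes on $Z_L$. Uniformly in $L$,

$$|U_L(t)|+|U_L'(t)|\le C(1+|t|)^{-6}.\tag{9}$$

On $\Lambda$, the reproducing property gives

$$u^TU_L(0)=\|P_L(uk_T)\|_2^2\ge b.\tag{10}$$

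Let $\psi$ be an even real Schwartz function whose transform equals $1/(2\pi f)$ on $T+[-\delta,\delta]$. The Cameron–Martin pairing with $U_L$ is $\langle X,U_L\rangle_f=\int(\psi*X)^TU_L\,dt$. By (9),

$$|\langle X,U_L\rangle_f|\le C\|X\|,\qquad \|U_L\|_f\le C.\tag{11}$$

*A good event.* For $\gamma>0$, let $\Gamma_L$ be the event that, for every one-bit antenna and every $t$,

$$|y_n(t)|+|y_n'(t)|\ge\gamma(1+|t|)^{-2},\qquad |y_n(\pm L)|\ge\gamma,$$

and that

$$\sum_{i\in Z}(1+|t_i|)^{-4}\le\gamma^{-1},\qquad\|X\|\le\gamma^{-1}.$$

We claim that $\mathbb P(\Gamma_L)\ge1-p/2$ for all $L$ when $\gamma$ is small. Only the first condition needs comment.

On a unit interval at distance $k$ from the origin, $|y_n'|+|y_n''|\le k^{1/2}$ except with a probability summable in $k$. Under this bound, if $|y_n|+|y_n'|<k^{-2}$ somewhere in the interval, then $|y_n|+|y_n'|<2k^{-2}$ at a point of a grid of mesh $k^{-5/2}$. The pair $(y_n,y_n')$ has a bounded density, so this has probability $O(k^{-3/2})$. The Borel–Cantelli lemma and the simplicity of the zeros prove the claim.

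Now fix $s>0$ small, independently of $L$, and work on $\Gamma_L$. By (9), for $0\le\sigma\le s$, no one-bit antenna of $X+\sigma U_L$ has a multiple zero or a zero at $\pm L$. The number of its zeros in $[-L,L]$ is therefore constant in $\sigma$. The original zeros remain zeros, so $X$ and $X+sU_L$ have the same crossings and the same signs in $[-L,L]$. Their high-resolution outputs also agree, since $U_L$ is $F$-valued.

For small $s$, (9) and (11) further give

$$\prod_{i\in Z_L}\Big|1+s\frac{U_L'[i]}{X'[i]}\Big|\ge\frac12,\qquad \exp\Big(-s\langle X,U_L\rangle_f-\frac{s^2}{2}\|U_L\|_f^2\Big)\ge\frac12.\tag{12}$$

*Change of measure.* Let $\zeta$ denote a finite list of antenna labels and increasing times in $(-L,L)$. Let $\int d\zeta$ sum over the length and the labels, and integrate over the times. The Gaussian vector $(X[i])_{i\in\zeta}$ is nondegenerate. Write $p_\zeta$ for its density at zero, and $\mathbb E_\zeta$ for expectation conditioned on its vanishing.

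The weighted Kac–Rice formula [14, Ch. 6], extended to Borel weights by monotone classes, states that for every Borel set $B\subset\mathfrak B$,

$$\mathbb P(X\in B)=\int p_\zeta\,\mathbb E_\zeta\Big[\mathbf 1_B(X)\,\mathbf 1\{Z_L=\zeta\}\prod_{i\in\zeta}|X'[i]|\Big]d\zeta.$$

For fixed $\zeta$, the function $U_L$ built from $\zeta$ is deterministic and vanishes on $\zeta$. It is thus a Cameron–Martin direction for the conditioned Gaussian law. Substitute $X+sU_L$ for $X$ inside $\mathbb E_\zeta$, which introduces the exponential factor in (12). Restrict the expectation to $\Gamma_L\cap\{Z_L(X)=\zeta\}$, use (12), and apply the Kac–Rice formula again. This yields

$$\mathbb P(X\in B)\ge\tfrac14\,\mathbb P\big(\Gamma_L\cap\{X+sU_L\in B\}\big).\tag{13}$$

*Contradiction.* Suppose that reception is lossless. Let $\hat x_L$ be the conditional expectation of $u^TX(0)$ given the high-resolution waveforms and the signs on $[-L,L]$. By martingale convergence, the sets

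$$B_L=\{X:|u^TX(0)-\hat x_L(X)|\ge sb/2\}$$

have probability tending to zero.

On $\Gamma_L\cap\Lambda$, the sources $X$ and $X+sU_L$ give the same estimate. By (10), their values of $u^TX(0)$ differ by at least $sb$, so one of them lies in $B_L$. By (13),

$$p/2\le\mathbb P(\Gamma_L\cap\Lambda)\le5\,\mathbb P(B_L)\to0,$$

which is a contradiction. ∎
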